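\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Convergence of gradients in Lipschitz learning]{Convergence of gradients in Lipschitz learning with infinite unlabeled data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Lipschitz learning on geometric graphs, with standard or self-tuning weights, converges to its continuum limit in the Lipschitz norm away from the labels. Earlier consistency results give uniform convergence. For $n$ independent samples in dimension $d\geq2$ and a bandwidth $h_n\to0$, the stronger convergence holds if and only if $nh_n^d/\log n\to\infty$, and it comes with an algebraic rate. For arbitrary point clouds, it suffices that the ratio of the covering radius to the bandwidth, and the error of the density estimate, are smaller than a fixed power of $1/\log(1/h_n)$. An example shows that some logarithmic condition is needed. The proofs combine an error estimate of first order in the bandwidth, the interior $C^{1,\gamma}$ estimate for $\infty$-harmonic functions, and a rigidity argument at the scale of one edge.
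\end{abstract}

\maketitle

\section{Introduction}

Labels are often far more expensive than data, and semi-supervised learning tries to make up for a shortage of labels by using the geometry of the unlabeled points. In graph-based methods the data form the vertex set $\X$ of a graph with weights $w(x,y)$, and a function $g$ given on a small set $\O\subset\X$ has to be extended to $\X$. \emph{Lipschitz learning} \cite{KRSS} selects the extension whose edge gradients $w(x,y)|u(x)-u(y)|$ are lexicographically smallest. Equivalently, it solves the graph $\infty$-Laplace equation
\[\max_{y\in\X}w(x,y)(u(y)-u(x))+\min_{y\in\X}w(x,y)(u(y)-u(x))=0\quad\text{for }x\in\X\setminus\O.\]

Calder \cite{C} showed that this method is consistent when the labels are fixed and the unlabeled points fill out the torus. Let $h_n$ be the bandwidth of the graph and $r_n$ the covering radius of the data. If $r_n^2\ll h_n^3$, the learned functions converge uniformly to an $\infty$-harmonic function. With \emph{self-tuning} weights, built from a density estimate with error $R_n\ll h_n$, the limit solves an equation with a drift that depends on the density.

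Later work weakened the condition on the bandwidth for standard weights. Roith and Bungert \cite{RB} proved $\Gamma$-convergence when $r_n\ll h_n$, a scaling that already appears for unweighted graphs in the work of Le Gruyer \cite{LG}. Bungert, Calder and Roith \cite{BCR1} obtained uniform convergence rates in this range, and proposed self-tuning weights as an extension. In \cite{BCR2} they reached the connectivity scale for homogeneous Poisson data and weights $1/|x-y|$. These results control the values of the learned function. They do not show convergence of its edge gradients, which are the quantities that the method optimizes. For the linear graph Laplacian, convergence in a Lipschitz norm was proved by Calder, Garc\'ia Trillos and Lewicka \cite{CGL}.

In this paper we prove that Lipschitz learning converges in the Lipschitz norm away from the labels, for both kinds of weights and under much weaker hypotheses than those of \cite{C}. For \emph{i.i.d.}~data we find the exact range of bandwidths in which this happens.

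The proof compares the learned function with an $\infty$-harmonic function on each of a sequence of shrinking balls. This scheme comes from large-scale regularity theory in homogenization \cite{AL,AS16}. It requires an interior $C^{1,\gamma}$ estimate for the $\infty$-Laplacian, which is due to Evans and Savin \cite{ES} for $d=2$ and was obtained for $d\geq3$ in the recent preprint \cite{OAI}. The iteration stops at a scale much larger than $h_n$, and the graph $\infty$-Laplacian has no averaging that would bridge the remaining gap. We bridge it with a quantitative graph version of a Liouville theorem of Crandall, Evans and Gariepy \cite{CEG}.

\section{Main results}\label{sec:main}

We use the model of \cite{C}. Let $d\geq2$ and $\T^d=\R^d/\Z^d$, with distance $|x-y|$. Fix a finite set $\O\subset\T^d$ and a nonconstant function $g:\O\to\R$. Let $X_n\subset\T^d\setminus\O$ have $n$ points, and put $\X_n=X_n\cup\O$. The kernel $\Phi:[0,\infty)\to[0,\infty)$ is $C^2$, with $\Phi\geq1$ on $(0,1)$ and $\Phi=0$ on $[2,\infty)$. For $\alpha\in\R$ define
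\[d_n(x)=\frac1{nh_n^d}\sum_{y\in\X_n}\Phi\Big(\frac{|x-y|}{h_n}\Big),\qquad w_n(x,y)=d_n(x)^\alpha d_n(y)^\alpha\,\Phi\Big(\frac{|x-y|}{h_n}\Big),\]
\[L_nv(x)=\max_{y\in\X_n}w_n(x,y)(v(y)-v(x))+\min_{y\in\X_n}w_n(x,y)(v(y)-v(x)).\]
The learned function $u_n$ solves
\begin{equation}\label{eq:graph}
L_nu_n=0\ \text{ in }X_n,\qquad u_n=g\ \text{ on }\O.
\end{equation}
It exists and is unique when the graph is connected \cite{C}.

Fix a positive Lipschitz function $f$ on $\T^d$, and set
\[r_n=\sup_{x\in\T^d}\dist(x,\X_n),\qquad R_n=\max_{\X_n}|d_n-f|,\qquad \eps_n=h_n+\frac{r_n}{h_n}+R_n.\]
If $\alpha=0$, the degrees play no role and we set $R_n=0$. Let $F=f^{2\alpha}$, and let $\rho_f$ be the geodesic distance with line element $|dx|/F(x)$. The continuum limit $u$ is the absolutely minimal Lipschitz extension of $g$ for $\rho_f$, which exists and is unique \cite{PSSW}.

For a compact set $K\subset\T^d\setminus\O$ we use the discrete Lipschitz seminorm
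\[[v]_{K}=\max_{x,y\in\X_n\cap K}\frac{|v(x)-v(y)|}{|x-y|+h_n}.\]
It is shown in \cite{C} that $[u_n]_K$ stays bounded. We show that $[u_n-u]_K\to0$. Constants $C,c>0$ may depend on $d,\Phi,\alpha,f,\O,g$ and $K$. The exponent $\theta\in(0,1)$ depends only on $d$.

Our first result holds for arbitrary point clouds.

\begin{theorem}\label{thm:det}
We have $u\in C^{1,\theta}_{loc}(\T^d\setminus\O)$. If $K\subset\T^d\setminus\O$ is compact and $\eps_n\leq c$, then
\[\max_{\X_n}|u_n-u|\leq C\eps_n^{1/3}\qquad\text{and}\qquad[u_n-u]_K\leq C\eps_n^\theta\log(1/h_n).\]
\end{theorem}

For random data the logarithm disappears, and the resulting condition is necessary.

\begin{theorem}\label{thm:iid}
Let $X_n$ consist of $n$ independent samples from a positive Lipschitz density $\mu$. Let $f=\mu\int_{\R^d}\Phi(|z|)\,dz$, and let $h_n\to0$.
\begin{enumerate}
\item[(i)] Suppose that $nh_n^d/\log n\to\infty$. For every compact $K\subset\T^d\setminus\O$ and all large $n$, with probability at least $1-n^{-2}$,
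\[\max_{\X_n}|u_n-u|+[u_n-u]_K\leq C\Big(h_n+\frac{\log n}{nh_n^d}\Big)^\theta.\]
In particular, the left side tends to zero almost surely.
\item[(ii)] Suppose that $nh_n^d/\log n\not\to\infty$. Then there are a compact set $K\subset\T^d\setminus\O$, a number $c_*>0$ and a subsequence along which, with probability tending to one, either \eqref{eq:graph} is not uniquely solvable or $[u_n-u]_K\geq c_*$.
\end{enumerate}
\end{theorem}

One might hope that $\eps_n\to0$ is enough in Theorem \ref{thm:det} as well. This is false.

\begin{theorem}\label{thm:example}
Let $\O=\{\pm\frac18e_1\}$, $g(\pm\frac18e_1)=\pm\frac18$, $f\equiv\int\Phi(|z|)\,dz$ and $K=\overline{B(0,\frac1{16})}$. If $\alpha=0$, assume that $s\Phi(s)$ has a unique maximum point, with negative second derivative there. Then there is a sequence of point clouds with $h_n\to0$ and $[u_n-u]_K\geq\frac14$ such that
\[\eps_n\leq C\log(1/h_n)^{-2}\ \text{ if }\alpha\neq0,\qquad\eps_n\leq C\log(1/h_n)^{-1/2}\ \text{ if }\alpha=0.\]
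\end{theorem}

The seminorm also controls predictions at new points. For $z\in\T^d$, let $\hat u_n(z)$ be the unique $t\in\R$ with
\begin{equation}\label{eq:extension}
\max_{y\in\X_n}W(z,y)(u_n(y)-t)+\min_{y\in\X_n}W(z,y)(u_n(y)-t)=0,
\end{equation}
where $W(z,y)=d_n(y)^\alpha\Phi(|z-y|/h_n)$. When $\eps_n$ is small, $\hat u_n$ is well defined and continuous, and it equals $u_n$ on $X_n$.

\begin{corollary}\label{cor:extension}
Let $K\subset\T^d\setminus\O$ be compact, and let $B$ be a closed ball in its interior on which $\nabla u\neq0$. If $E:=[u_n-u]_K+\eps_n^\theta$ is small enough, then $\hat u_n$ is Lipschitz on $B$ and
\[\|\nabla\hat u_n-\nabla u\|_{L^\infty(B)}\leq C_B\sqrt E.\]
\end{corollary}

\begin{remark}
The hypotheses of \cite{C} are $f\in C^2$, $r_n^2/h_n^3\to0$ and $R_n/h_n\to0$. They imply $\eps_n\leq C\sqrt{h_n}$, so Theorem \ref{thm:det} upgrades both main theorems of \cite{C} to convergence in the Lipschitz norm at an algebraic rate. For \emph{i.i.d.}~data, \cite{C} requires $nh_n^{3d/2}\gg\log n$, and also $nh_n^{d+2}\gg\log n$ if $\alpha\neq0$.
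\end{remark}

\begin{remark}
If $f\in C^2$, then $u$ is the viscosity solution of
\[\Delta_\infty u+2\alpha\nabla\log f\cdot\nabla u=0\ \text{ in }\T^d\setminus\O,\qquad u=g\ \text{ on }\O,\]
where $\Delta_\infty$ is the normalized $\infty$-Laplacian. Indeed, take samples with density proportional to $f$ and let $h_n\to0$ slowly. Then $u_n$ converges to $u$ by Theorem \ref{thm:iid}, and to the viscosity solution by \cite{C}.
\end{remark}

\begin{remark}
For $d\geq3$ our results on gradients rely on the preprint \cite{OAI}, through Theorem \ref{thm:reg} only. The exponent $\theta$ depends on the exponent in that theorem, and we do not claim that it is optimal.
\end{remark}

\subsection{Outline}
Section \ref{sec:max} contains a quantitative maximum principle, and Section \ref{sec:grad} turns it into gradient estimates. The main results are proved in Section \ref{sec:proof}. The appendix estimates graph distances for random data.

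\section{The maximum principle}\label{sec:max}

In this section and the next, we write $h=h_n$ and fix any $\eps$ with $\eps_n\leq\eps\leq c$. The degrees are used only through the bound $R_n\leq\eps$.

Let $c_0=\max_ss\Phi(s)$, attained at $s_0\in(0,2)$. An \emph{edge} is a pair of distinct vertices with positive weight, and its length is $\ell(x,y)=c_0h/w_n(x,y)$. Thus
\begin{equation}\label{eq:length}
\ell(x,y)=\frac{c_0}{s\Phi(s)}\,\frac{|x-y|}{F(x)}\,(1+O(\eps)),\qquad s=\frac{|x-y|}h.
\end{equation}
Let $T$ be the shortest path distance. Then
\begin{equation}\label{eq:rough}
\ell\geq ch,\qquad c|x-y|\leq T(x,y)\leq C(|x-y|+h).
\end{equation}
For the upper bound, take points spaced $h/2$ apart on the segment from $x$ to $y$ and move each to a nearest vertex. This gives a path whose edges have length at most $Ch$. We define the slope
\[D(x)=\max_{y\text{ adjacent to }x}\frac{|u_n(y)-u_n(x)|}{\ell(x,y)}.\]

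The next two lemmas are versions of the increasing slope estimate of \cite{CEG}.

\begin{lemma}\label{lem:paths}
\begin{enumerate}
\item[(i)] If $D(x)>0$, there is a path from $x$ to $\O$ all of whose vertices $y$ satisfy $D(y)\geq D(x)$ and $u_n(y)\geq u_n(x)+D(x)T(x,y)$.
\item[(ii)] We have $\max D\leq\max_{a\neq b\in\O}|g(a)-g(b)|/T(a,b)\leq C$.
\item[(iii)] Let $u_n(x)>u_n(z)$. Suppose that the open ball $B(z,t)$ contains a shortest path from $z$ to $x$ and contains no label. Then there is a vertex $y$ with $t\leq|y-z|\leq t+2h$ and
\[\frac{u_n(y)-u_n(z)}{T(z,y)}\geq\frac{u_n(x)-u_n(z)}{T(z,x)}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x\notin\O$, the equation gives a neighbor $x'$ with $u_n(x')=u_n(x)+D(x)\ell(x,x')$. Then $D(x')\geq D(x)$, and we repeat. Since $u_n$ increases strictly, the path reaches $\O$.

(ii) Take an edge of maximal slope. Apply (i) to $u_n$ at its upper end and to $-u_n$ at its lower end. This gives labels $a\neq b$ with $g(a)-g(b)\geq T(a,b)\max D$.

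(iii) Let $q$ be the right side, and let $z=x_0,\dots,x_m=x$ be the shortest path. Let $j\geq1$ be the first index with $u_n(x_j)-u_n(z)\geq qT(z,x_j)$. The edge from $x_{j-1}$ to $x_j$ has slope at least $q$, so $D(x_j)\geq q$. Every vertex $y$ on the path from $x_j$ given by (i) then satisfies $u_n(y)-u_n(z)\geq qT(z,y)$. Take the first one outside $B(z,t)$.
\end{proof}

By (ii) and \eqref{eq:rough}, $|u_n(x)-u_n(y)|\leq C(|x-y|+h)$. Hence
\[\bar u_n(y):=\min_{x\in\X_n}\{u_n(x)+C|x-y|\}\]
is $C$-Lipschitz on $\T^d$, and $|\bar u_n-u_n|\leq Ch$ on $\X_n$.

In the rest of this section, $\rho$ is either $\rho_f$ or a multiple $a|x-y|$ of the flat distance, with $c\leq a\leq C$. For a Lipschitz function $U$, let $S_U(y)$ be the limit of its $\rho$-Lipschitz constants on balls shrinking to $y$. The function $S_U$ is upper semicontinuous. Absolutely minimal functions satisfy comparison with cones \cite{PSSW}. We use this in the following form: if $b\geq0$ and $U\geq U(y)-b\rho(y,\cdot)$ on the boundary of a closed $\rho$-ball about $y$ that lies in the domain, then the same holds inside the ball.

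\begin{lemma}\label{lem:descent}
Let $U$ be absolutely minimal for $\rho$ in an open set $\Omega$, and let $0<t<\rho(y,\Omega^c)$. There is $y'$ with
\[\rho(y,y')\leq t,\qquad U(y')\leq U(y)-tS_U(y),\qquad S_U(y')\geq S_U(y).\]
\end{lemma}

\begin{proof}
Let $y'$ minimize $U$ on the closed $\rho$-ball of radius $t$ about $y$, and put $m(y)=(U(y)-U(y'))/t$. By comparison, $U\geq U(y)-m(y)\rho(y,\cdot)$ on this ball. The same holds for centers near $y$, and $m$ is continuous. Hence $S_U(y)\leq m(y)$. If $m(y)>0$, the points $z$ on a geodesic from $y$ to $y'$ satisfy $U(z)-U(y')\geq m(y)\rho(z,y')$. So $S_U(y')\geq m(y)$.
\end{proof}

We now compare $u_n$ with $U$. The passage from graph distances to error estimates follows the idea of \cite{BCR1}, which builds on \cite{AS10}. We maximize an auxiliary function that contains the slopes. This gives the first order dependence on $h$ that Section \ref{sec:edge} needs.

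\begin{theorem}\label{thm:comp}
Let $\Omega$ be a ball of radius $\lambda\leq c$ without labels, or let $\Omega=\T^d\setminus\O$ and $\lambda=1$. Let $0<\eta\leq1$, and let $\tau\leq\lambda$ be such that $|x-y|\leq2h$ implies $\rho(x,y)\leq\tau/2$. Assume that for each vertex $x\in\Omega$:
\begin{enumerate}
\item[(a)] $\rho(x,x')\leq(1+\eta)T(x,x')$ for all vertices $x'$ with $\tau/2\leq\rho(x,x')\leq\tau$;
\item[(b)] whenever $\rho(x,y)=\tau$, some vertex $x'\neq x$ satisfies $T(x,x')\leq(1+\eta)(\tau-\rho(x',y))$.
\end{enumerate}
Let $U$ be $C$-Lipschitz on $\T^d$ and absolutely minimal for $\rho$ in $\Omega$, with $|u_n-U|\leq C\tau$ on $\X_n\setminus\Omega$. Then
\begin{equation}\label{eq:comp1}
\max_{\X_n}|u_n-U|\leq C\lambda(\eta+\tau/\lambda)^{1/4}.
\end{equation}
If (b) holds with $x'$ adjacent to $x$ and with $\ell$ in place of $T$, then
\begin{equation}\label{eq:comp2}
\max_{\X_n}|u_n-U|\leq C(\tau+\lambda\eta^{1/3}).
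\end{equation}
\end{theorem}

\begin{proof}
By symmetry it suffices to bound $u_n-U$ from above. Multiply all edge lengths by $1+\eta$, and rescale $T$ and $D$ accordingly. Then (a) holds with the factor $1$ and (b) with the factor $1+3\eta$. Subtract a constant from $u_n$ and $U$ so that $0\leq U\leq C\lambda$ on $\overline\Omega$.

For \eqref{eq:comp1} put $\beta=A(\eta+\tau/\lambda)^{1/3}$, with $A$ a large constant. For \eqref{eq:comp2} put $\beta=2\sqrt\eta$. Since $|u_n-U|\leq C\lambda$, we may assume $\beta\leq1$. Let
\[V=\tfrac\lambda\beta\big(1-e^{-\beta U/\lambda}\big).\]
On $\overline\Omega$ we have $0\leq U-V\leq C\beta\lambda$ and $S_V=e^{-\beta U/\lambda}S_U\in[cS_U,S_U]$. Since $V$ is a concave increasing function of $U$, the point $y'$ of Lemma \ref{lem:descent} satisfies
\begin{equation}\label{eq:strict}
V(y')\leq V(y)-tS_V(y),\qquad S_V(y')\geq S_V(y)\,e^{\beta tS_V(y)/\lambda}.
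\end{equation}

On the compact set of pairs $(x,y)\in\X_n\times\overline\Omega$ with $\rho(x,y)\leq\tau$, define
\[P(x,y)=u_n(x)-V(y)+\sigma\,(\tau-\rho(x,y))+\beta\lambda\log\sigma,\qquad\sigma=\max\{D(x),S_V(y)\}.\]
The right side is increasing in $\sigma$, and $P$ is upper semicontinuous with values in $[-\infty,\infty)$. We claim that
\begin{equation}\label{eq:P}
P\leq C(\tau+\beta\lambda).
\end{equation}
Let $(x,y)$ be a maximum point, where we may assume $\sigma>0$. If $\rho(y,\Omega^c)\leq C_1\tau$, with $C_1$ a large constant, then \eqref{eq:P} follows from the Lipschitz bounds. We suppose that $\rho(y,\Omega^c)>C_1\tau$ and reach a contradiction in each of two cases.

1. Suppose that $S_V(y)<D(x)$. Then $y=x$, since otherwise moving $y$ slightly along a geodesic toward $x$ would increase $P$. The path from $x$ in Lemma \ref{lem:paths}(i) contains a vertex $x'$ with $\tau/2\leq\rho(x,x')\leq\tau$. We have $D(x')\geq\sigma$, and $u_n(x')\geq u_n(x)+\sigma\rho(x,x')$ by (a). So $(x',y)$ is also a maximum point, and $S_V(y)<D(x')$. As we just saw, this forces $y=x'$, which is false.

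2. Suppose that $\sigma=S_V(y)\geq D(x)$. Let $x'$ be any vertex with $t:=\tau-\rho(x',y)>0$, and take $y'$ from \eqref{eq:strict}. Then $\rho(x',y')\leq\tau$, so
\begin{equation}\label{eq:gain}
P(x,y)\geq P(x',y')\geq u_n(x')-V(y)+(1+\beta^2)\sigma t+\beta\lambda\log\sigma.
\end{equation}
If $\rho(x,y)<\tau$, the choice $x'=x$ gives a contradiction. So $\rho(x,y)=\tau$, and we take $x'$ from (b). Now \eqref{eq:gain} reads
\begin{equation}\label{eq:drop}
u_n(x)-u_n(x')\geq(1+\beta^2)\sigma t.
\end{equation}
In the setting of \eqref{eq:comp2}, the left side is at most $D(x)\ell(x,x')\leq(1+3\eta)\sigma t$. This contradicts $\beta^2=4\eta$.

In the setting of \eqref{eq:comp1}, every vertex $z$ on a shortest path from $x$ to $x'$ is within $C\tau$ of $y$, and so lies in $\Omega$. The inequality $P(z,z)\leq P(x,y)$ and the Lipschitz bounds give $D(z)\leq\sigma e^{C\tau/(\beta\lambda)}$. The left side of \eqref{eq:drop} is therefore at most $(1+3\eta)e^{C\tau/(\beta\lambda)}\sigma t$. Since $\eta$ and $\tau/(\beta\lambda)$ are at most $A^{-3}\beta^2$, this is a contradiction for large $A$. This proves \eqref{eq:P}.

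Call a pair \emph{steep} if $\max\{D(x),S_U(y)\}\geq\beta$. By \eqref{eq:P}, a vertex $x$ in a steep pair satisfies
\begin{equation}\label{eq:steep}
u_n(x)-U(x)\leq C\tau+C\lambda\beta\log(2/\beta).
\end{equation}
So does a vertex with $\rho(x,\Omega^c)\leq\tau$. Join any other vertex to $\X_n\setminus\Omega$ by at most $C\lambda/h$ edges of length at most $Ch$, and stop at the first vertex of one of these two kinds. Each step changes $u_n-U$ by at most $C\beta h$. Hence \eqref{eq:steep} holds at all vertices, and both estimates follow.
\end{proof}

For a Lipschitz function $v$ on $\T^d$, let $v_{z,\lambda}$ be the function that is $\infty$-harmonic in $B(z,\lambda)$ and equals $v$ elsewhere. It is absolutely minimal in the ball for the flat distance, and its Lipschitz constant is at most that of $v$. Such functions obey the comparison principle \cite{J}. We set
\[E(v,z,\lambda)=\lambda^{-1}\sup|v-v_{z,\lambda}|.\]

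\begin{corollary}\label{cor:excess}
We have $\sup|\bar u_n-u|\leq C\eps^{1/3}$. If $\lambda\leq c$ and $B(z,\lambda)$ contains no label, then $E(u,z,\lambda)\leq C\lambda^{1/3}$. If also $\lambda\geq Ch$, then
\begin{equation}\label{eq:excess}
E(\bar u_n,z,\lambda)\leq C\big(h/\lambda+(\eps+\lambda)^{1/3}\big).
\end{equation}
\end{corollary}

\begin{proof}
We apply \eqref{eq:comp2} with $\tau=Ch$. For the first claim take $\rho=\rho_f$ and $\eta_0=\eps$. For \eqref{eq:excess} take $\rho(x,y)=|x-y|/F(z)$ and $\eta_0=\eps+\lambda$. In both cases $\rho(a,b)=(1+O(\eta_0))|a-b|/F(x)$ for $a,b$ within $O(h)$ of a vertex $x\in\Omega$. So (a) holds with $\eta=C\eta_0$, by \eqref{eq:length} and \eqref{eq:rough}. For (b), let $x'$ be a vertex nearest to $x+s_0h(y-x)/|y-x|$. Then $\ell(x,x')$ and $\tau-\rho(x',y)$ both equal $(1+O(\eta_0))s_0h/F(x)$.

To treat $u$, apply these two estimates to fine grids, with $f$ in place of $d_n$, and let $\eps\to0$. By the comparison principle, $E(\cdot,z,\lambda)$ is continuous under uniform convergence.
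\end{proof}

\section{Consistency of gradients}\label{sec:grad}

We use the following result, proved in \cite{ES} for $d=2$ and in \cite{OAI} for $d\geq3$.

\begin{theorem}\label{thm:reg}
There are $\gamma\in(0,1)$ and $C$, depending only on $d$, such that every bounded $\infty$-harmonic function $U$ on $B(0,1)\subset\R^d$ is $C^1$ and satisfies
\[\|\nabla U\|_{C^{0,\gamma}(B(0,1/2))}\leq C\operatorname{osc}_{B(0,1)}U.\]
\end{theorem}

Throughout this section, $z$ lies in a fixed compact neighborhood $K'\subset\T^d\setminus\O$ of $K$.

\subsection{Scales larger than the bandwidth}

Let $U$ be $\infty$-harmonic and $C$-Lipschitz in $B(z,\lambda)$. Theorem \ref{thm:reg} gives
\begin{equation}\label{eq:taylor}
|U(y)-U(z)-\nabla U(z)\cdot(y-z)|\leq C\lambda^{-\gamma}|y-z|^{1+\gamma}\quad\text{for }|y-z|\leq\lambda/2.
\end{equation}
If $U'$ is another such function and $|U-U'|\leq\delta\lambda$, then
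\begin{equation}\label{eq:interp}
|\nabla U(z)-\nabla U'(z)|\leq C\delta^{\gamma/2}.
\end{equation}
Indeed, we may assume $\delta\leq1/4$, and then we use \eqref{eq:taylor} on the sphere $|y-z|=\sqrt\delta\lambda$.

For a $C$-Lipschitz function $v$, put $p(v,z,\lambda)=\nabla v_{z,\lambda}(z)$. If $\lambda/2\leq\lambda'\leq\lambda$, the comparison principle gives $|v_{z,\lambda}-v_{z,\lambda'}|\leq\lambda E(v,z,\lambda)$ in $B(z,\lambda')$. Hence
\begin{equation}\label{eq:step}
|p(v,z,\lambda)-p(v,z,\lambda')|\leq CE(v,z,\lambda)^{\gamma/2}.
\end{equation}

Set $\lambda_j=2^j\eps^{-1/4}h$, and let $J$ be the last index with $\lambda_J\leq\eps^{1/6}$. Note that $\lambda_0\leq\eps^{3/4}$ and $J\leq C\log(1/h)$. Define
\[Q=\sup_{z\in K'}\sum_{j=1}^JE(\bar u_n,z,\lambda_j)^{\gamma/2}.\]

\begin{lemma}\label{lem:large}
We have $u\in C^{1,\gamma/7}_{loc}(\T^d\setminus\O)$, and for $z\in K'$,
\[|p(\bar u_n,z,\lambda_0)-\nabla u(z)|\leq C(\eps^{\gamma/36}+Q).\]
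\end{lemma}

\begin{proof}
By Corollary \ref{cor:excess} and \eqref{eq:step}, $p(u,z,\lambda)$ has a limit $p(z)$ as $\lambda\to0$, and $|p(u,z,\lambda)-p(z)|\leq C\lambda^{\gamma/6}$. For small $t=|y-z|$, apply \eqref{eq:taylor} to $u_{z,\lambda}$ with $\lambda=t^{6/7}$. This gives
\[|u(y)-u(z)-p(z)\cdot(y-z)|\leq C\big(\lambda^{4/3}+\lambda^{-\gamma}t^{1+\gamma}+t\lambda^{\gamma/6}\big)\leq Ct^{1+\gamma/7},\]
uniformly in $z$. The first claim follows, with $\nabla u=p$.

By Corollary \ref{cor:excess}, the comparison principle and \eqref{eq:interp},
\[|p(\bar u_n,z,\lambda_J)-p(u,z,\lambda_J)|\leq C(\eps^{1/3}/\lambda_J)^{\gamma/2}\leq C\eps^{\gamma/12}.\]
Also $|p(u,z,\lambda_J)-\nabla u(z)|\leq C\eps^{\gamma/36}$. It remains to sum \eqref{eq:step} for $v=\bar u_n$ over $\lambda_1,\dots,\lambda_J$.
\end{proof}

\subsection{The scale of one edge}\label{sec:edge}

Near $z$, the function $u_n$ is within $O(h)$ of an affine function on a ball many edges wide. We now improve this error to $o(h)$.

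\begin{lemma}\label{lem:edge}
Let $z\in\X_n\cap K'$ and $p=p(\bar u_n,z,\lambda_0)$. For every vertex $y$ with $|y-z|\leq2h$,
\[|u_n(y)-u_n(z)-p\cdot(y-z)|\leq C\eps^{\gamma/800}h.\]
\end{lemma}

\begin{proof}
We rescale by setting $v(y)=(u_n(z+hy)-u_n(z))/h$ and multiplying edge lengths by $F(z)/h$. The bandwidth is now $1$, and the covering radius is at most $\eps$. Put
\[M=\eps^{-1/4},\qquad N=M^{\gamma/2},\qquad q=|p|\leq C.\]
By \eqref{eq:excess}, $\lambda_0E(\bar u_n,z,\lambda_0)\leq Ch$. Together with \eqref{eq:taylor} and $N^{1+\gamma}\leq M^\gamma$, this gives
\begin{equation}\label{eq:flat}
|v(y)-p\cdot y|\leq C\quad\text{for }|y|\leq10N.
\end{equation}

1. We first estimate distances. By \eqref{eq:length}, an edge in $B(0,M)$ with $s=|x-y|$ has length $(1+O(M^{-3}))\,c_0/\Phi(s)$, which is at least $(1-CM^{-3})s$. Given vertices $x,y$, cut the segment between them into $m=\lceil|x-y|/s_0\rceil$ equal pieces and move the division points to nearest vertices. The resulting steps have Euclidean length $s=s_0+O(1/m+\eps)$. Since $s_0$ is an interior maximum point of a $C^2$ function, they satisfy $s\Phi(s)\geq c_0-C(1/m+\eps)^2$. It follows that
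\begin{equation}\label{eq:fine}
T(x,y)=|x-y|+O(1/|x-y|)\quad\text{for }x,y\in B(0,10N)\text{ with }|x-y|\geq C.
\end{equation}

Apply Lemma \ref{lem:paths}(iii), with radius $N$, to the two ends of an edge in $B(0,5N)$. By \eqref{eq:flat} and \eqref{eq:fine}, the slope of this edge is at most $q+C/N$. Shortest paths between vertices of $B(0,N)$ stay in $B(0,5N)$, so
\begin{equation}\label{eq:tight}
|v(x)-v(y)|\leq(q+C/N)\,T(x,y)\quad\text{for }x,y\in B(0,N).
\end{equation}
If $q\leq N^{-1/8}$, this proves the lemma, since $\eps^{\gamma/800}=N^{-1/100}$. So assume $q>N^{-1/8}$, and let $e=p/q$.

2. Let $x_t$ be a vertex nearest to $-te$, and put $a(t)=v(x_t)+qt$. By \eqref{eq:flat}, $|a(t)|\leq C$ for $0\leq t\leq N$. We claim that
\begin{equation}\label{eq:decay}
a(t)\leq\tfrac{17}{18}\,a(4t)+C/t\quad\text{for }N^{1/4}\leq t\leq N^{1/2}.
\end{equation}
For such $t$, \eqref{eq:fine} and \eqref{eq:tight} give
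\begin{equation}\label{eq:tight2}
|v(x)-v(y)|\leq q|x-y|+C/t\quad\text{for }x,y\in B(0,N)\text{ with }t/2\leq|x-y|\leq10t.
\end{equation}
In particular, $a(2t)\leq a(4t)+C/t$.

Since $qt\geq N^{1/8}$ is large, $v(x_t)>v(x_{2t})$. Lemma \ref{lem:paths}(iii), with center $x_{2t}$ and radius $3t$, provides a vertex $y$ with $|y+2te|=3t+b$, $|b|\leq3$, and
\begin{equation}\label{eq:cone}
v(x_t)-v(x_{2t})\leq\frac{T(x_{2t},x_t)}{T(x_{2t},y)}\,\big(v(y)-v(x_{2t})\big).
\end{equation}
The parallelogram law gives $|y|^2+|y+4te|^2=2(3t+b)^2+8t^2$. By Cauchy--Schwarz,
\[|y|+5|y+4te|\leq\sqrt{(26t+6b)^2+16b^2}\leq26t+6b+C/t.\]
We use \eqref{eq:tight2} between $y$ and $0$ with weight $\frac16$, and between $y$ and $x_{4t}$ with weight $\frac56$. Since $v(0)=0$, we obtain
\[v(y)\leq\tfrac16q|y|+\tfrac56\big(a(4t)-4qt+q|y+4te|\big)+\frac Ct\leq q(t+b)+\tfrac56a(4t)+\frac Ct.\]
Thus $v(y)-v(x_{2t})\leq q(3t+b)+\frac56a(4t)-a(2t)+C/t$. By \eqref{eq:fine}, the quotient in \eqref{eq:cone} is $t/(3t+b)+O(t^{-2})$. As $a$ is bounded, \eqref{eq:cone} yields
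\[a(t)-a(2t)\leq\tfrac13\big(\tfrac56a(4t)-a(2t)\big)+C/t.\]
Together with the bound on $a(2t)$, this is \eqref{eq:decay}.

3. Let $t=N^{1/4}$. Iterating \eqref{eq:decay} $\lfloor\log_4t\rfloor$ times gives $a(t)\leq CN^{-1/100}$, because $\log_4(18/17)>1/25$. For $|y|\leq2$, \eqref{eq:tight2} now gives
\[v(y)\leq v(x_t)+q|y+te|+C/t\leq p\cdot y+CN^{-1/100}.\]
The same argument applied to $-v$ gives the lower bound.
\end{proof}

\begin{proposition}\label{prop:Q}
We have $[u_n-u]_K\leq C(\eps^{\gamma/800}+Q)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:large} and \ref{lem:edge}, $u_n-u$ changes by at most $C(\eps^{\gamma/800}+Q)h$ along any edge in $K'$. Vertices $x,y\in K$ with $|x-y|\leq c$ are joined by at most $C(1+|x-y|/h)$ such edges. For the other pairs we use the uniform bound in Corollary \ref{cor:excess}.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
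Take $\eps=\eps_n$. The regularity of $u$ is in Lemma \ref{lem:large}, and the uniform bound is in Corollary \ref{cor:excess}. By \eqref{eq:excess}, $E(\bar u_n,z,\lambda_j)\leq C\eps^{1/18}$ for $j\leq J$. Hence $Q\leq C\eps^{\gamma/36}\log(1/h)$, and Proposition \ref{prop:Q} applies.
\end{proof}

For random data we write $k=nh^d$. We may replace $X_n$ by a Poisson process of intensity $n\mu$. Conditioned on having $n$ points, it has the law of $X_n$, so probabilities of failure grow by a factor of at most $C\sqrt n$ when we return to $X_n$.

\begin{proof}[Proof of Theorem \ref{thm:iid}(i)]
By Bernstein's inequality and a union bound, with probability at least $1-n^{-10}$,
\begin{equation}\label{eq:good}
\frac{r_n}h\leq C\Big(\frac{\log n}k\Big)^{1/d},\qquad\sup_{\T^d}|d_n-f|\leq Ch+C\Big(\frac{\log n}k\Big)^{1/2}.
\end{equation}
On this event we can take the nonrandom value $\eps=C(h+(k^{-1}\log n)^{1/d})$.

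Apply Proposition \ref{prop:metric} from the appendix at the scales $\lambda_1,\dots,\lambda_J$ and at the points of an $h$-net of $K'$. There are at most $Cn\log n$ such choices. So, outside an event of probability $n^{-8}$, for every $z\in K'$ and $\lambda=\lambda_j$ there is $a\in[c,C]$ such that
\[\big|T(x,y)-a|x-y|\big|\leq\xi\lambda\quad\text{on }\X_n\cap B(z,2\lambda),\qquad\xi=C\big(\lambda+(h/\lambda)^{1/(4d+8)}\big).\]
Then Theorem \ref{thm:comp} applies in $B(z,\lambda)$ with $\rho=a|x-y|$, $\tau=\sqrt\xi\lambda$ and $\eta=C\sqrt\xi$. In (b) we take for $x'$ a vertex nearest to $y$. By \eqref{eq:comp1}, $E(\bar u_n,z,\lambda)\leq C\xi^{1/8}$. The sum defining $Q$ is now bounded by two geometric series, so
\[Q\leq C\lambda_J^{\gamma/16}+C(h/\lambda_0)^{\gamma/(64d+128)}.\]
Since $\lambda_J\leq\eps^{1/6}$ and $h/\lambda_0=\eps^{1/4}$, the estimate follows from Proposition \ref{prop:Q} and Corollary \ref{cor:excess}. Almost sure convergence follows from the Borel--Cantelli lemma.
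\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}(ii)]
Pass to a subsequence with $k/\log n\to b<\infty$.

Suppose first that $b=0$, and let $h'=\max\{h,n^{-1/d}\}$. There are at least $\sqrt n$ disjoint balls $B(z_i,3h')$ without labels. Independently, each has probability $n^{-o(1)}$ of containing exactly one point, located in $B(z_i,h')$. So there is an isolated unlabeled vertex, except with probability $\exp(-n^{1/4})$. The value at that vertex is not determined by \eqref{eq:graph}.

Now let $b>0$. Since $u$ is $C^1$ off $\O$ and nonconstant, there is $z_0\notin\O$ with $\nabla u(z_0)\neq0$. Let $e$ be the direction of this gradient, and let $K$ be a small closed ball about $z_0$. For small $\delta>0$ define a profile on $B(0,5)$ by
\[\pi(y)=\mathbf 1_{\{y\cdot e\leq|y|\cos\delta\}}\ \text{ if }\alpha=0,\qquad\pi(y)=1+\delta\,y\cdot e\ \text{ if }\alpha\neq0.\]
Let $\Theta$ be the sum of the supremum and the infimum of $\pi(y)^\alpha\Phi(|y|)\,y\cdot e$ over $\{\pi>0\}$. If $\alpha=0$, then $\Theta=c_0(\cos\delta-1)$. If $\alpha>0$, the supremum exceeds $c_0$ and the infimum is at least $-c_0$. If $\alpha<0$, the supremum is at most $c_0$ and the infimum is below $-c_0$. So $\Theta\neq0$ in all cases.

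Choose at least $n^{1/3}$ disjoint balls $B(z_i,5h)$ within distance $\sqrt h$ of $z_0$. Let $\P_i$ be the law of the Poisson process on the $i$th ball with intensity $n\mu(x)\pi((x-z_i)/h)$. Since $k\to\infty$, under $\P_i$ the rescaled points become dense in $\{\pi>0\}$, and they avoid $\{\pi=0\}$. If $\alpha\neq0$, the degrees converge uniformly on $B(0,3)$ to $f(z_0)\pi$, because $\pi$ is affine. Hence the vertex $x$ nearest to $z_i$ satisfies
\[h^{-1}L_nu(x)\longrightarrow F(z_0)|\nabla u(z_0)|\,\Theta\]
in $\P_i$-probability, uniformly in $i$.

Let $A_i$ be the event that some vertex $x\in B(z_i,h/2)$ has $|L_nu(x)|\geq c_1h$ and $w_n(x,\cdot)\leq C$. It depends only on the points in $B(z_i,5h)$. For a suitable $c_1=c_1(\delta)>0$ and large $n$, we have $\P_i(A_i)\geq\frac12$. The relative entropy of $\P_i$ with respect to the true law satisfies
\[H\leq Ck\int_{B(0,5)}(\pi\log\pi-\pi+1)\,dy\leq C\delta k.\]
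The inequality $H\geq\P_i(A_i)\log(1/\P(A_i))-\log2$ gives $\P(A_i)\geq\frac14e^{-2C\delta k}\geq n^{-1/6}$, if $\delta$ is small in terms of $b$. By independence, some $A_i$ occurs, except with probability $\exp(-n^{1/6})$. At the corresponding vertex,
\[c_1h\leq|L_nu(x)-L_nu_n(x)|\leq Ch\,[u_n-u]_K.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The function $u$ is $1$-Lipschitz for the flat distance and equals $x_1$ on the segment between the labels. So $\nabla u(0)=e_1$. We will force shortest paths to follow a curve that passes through the origin in a different direction.

Let $\zeta=1/\log(1/h)$ and $\psi(t)=t\,\chi(\log|t|)$. Here $\chi$ equals $1$ up to $\log h^{1/2}$, equals $0$ from $\log h^{1/4}$ on, and is affine in between. Let
\[\Gamma=\{te_1+\psi(t)e_2:|t|\leq\tfrac18\}.\]
On an interval $I$ with $t_I=\max_I|t|$, we have $|\psi'(t)-\chi(\log t_I)|\leq4\zeta(1+\log(t_I/|t|))$. So the variance of $\psi'$ over $I$ is at most $C\zeta^2$. The second derivative of $\sqrt{1+s^2}$ is at most $1$, so every arc of $\Gamma$ is at most $1+C\zeta^2$ times as long as its chord.

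Put $\eta=A\zeta^2$, with $A$ large. We construct a point cloud with the following properties, after edge lengths are multiplied by a constant:
\begin{enumerate}
\item[(1)] every point of $\Gamma$ is within $h^2$ of a vertex, and an edge with both ends within $h$ of $\Gamma$ has length $(1+O(h))c_0h/\Phi(|x-y|/h)$;
\item[(2)] an edge with both ends farther than $10h$ from $\Gamma$ has length at least $(1+\eta)|x-y|$.
\end{enumerate}

If $\alpha\neq0$, sample from the density proportional to $1+\frac\eta\alpha\mathbf 1_{\{\dist(\cdot,\Gamma)\leq5h\}}$. Take so many points that $r_n\leq h^2$ and $d_n$ is uniformly within $h$ of its mean. Then $\eps_n\leq C\zeta^2$. Properties (1) and (2) hold because $(1+\eta/\alpha)^{2\alpha}=1+2\eta+O(\eta^2)$.

If $\alpha=0$, let $1/r$ be a large integer, let $m=\lfloor c'\log(1/r)\rfloor$, and put $h=r\sqrt{m+1/2}/s_0$. Take the lattice $r\Z^d$ together with an $h^2$-net of $\Gamma$. Then $\eps_n\leq C\zeta^{1/2}$. A lattice edge with $s=|x-y|/h$ has $|s^2-s_0^2|\geq r^2/(2h^2)$, and therefore $c_0/(s\Phi(s))\geq1+c/m^2$. This gives (2) when $c'$ is small.

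By (1), following $\Gamma$ in chords of length $s_0h$ gives
\[T(x,y)\leq(1+\eta/2)|x-y|+Ch\]
for vertices $x,y$ within $10h$ of $\Gamma$. Fix a shortest path between the labels, and let $x,y$ be consecutive visits of this path to the $10h$-neighborhood of $\Gamma$. By (2), $T(x,y)\geq(1+\eta)(|x-y|-4h)$. The two bounds imply $T(x,y)\leq Ch/\eta=o(\sqrt h)$. So the path stays within $o(\sqrt h)$ of $\Gamma$, and it contains vertices
\[x^\pm=\pm\sqrt h\,(e_1+e_2)+o(\sqrt h).\]

The path has length $\frac14+o(1)$. By Lemma \ref{lem:paths}(ii), $u_n$ increases along it at the constant rate $1+o(1)$. Hence $|u_n(x^+)-u_n(x^-)|=(2\sqrt2+o(1))\sqrt h$. On the other hand, $u(x^+)-u(x^-)=(2+o(1))\sqrt h$. Therefore $[u_n-u]_K\geq1-1/\sqrt2-o(1)$, which exceeds $\frac14$ for small $h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:extension}]
Let $z\in B$, $p=\nabla u(z)$ and $e=p/|p|$. There is $b\in\R$ such that $u_n(y)=b+p\cdot(y-z)+O(Eh)$ for all vertices within $2h$ of $z$. By monotonicity in $t$, the root of \eqref{eq:extension} is $t=b+O(Eh)$.

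Let $y^\pm=z\pm hs_\pm e_\pm$, with $|e_\pm|=1$, attain the maximum and the minimum in \eqref{eq:extension}. Comparison with the vertices nearest to $z\pm hs_0e$ gives $s_\pm\Phi(s_\pm)\,e_\pm\cdot e\geq c_0-CE$. Since $s\Phi(s)$ is $C^2$ with maximum $c_0$, it follows that
\[|e_\pm-e|+|\Phi(s_\pm)+s_\pm\Phi'(s_\pm)|\leq C\sqrt E,\qquad s_\pm\geq c,\qquad W^\pm:=W(z,y^\pm)\geq c.\]
Also $\hat u_n(z)=(W^+u_n(y^+)+W^-u_n(y^-))/(W^++W^-)$. With $y^\pm$ held fixed, the gradient of this expression in $z$ is
\[\frac{\sum_\pm(u_n(y^\pm)-t)\nabla_zW^\pm}{W^++W^-}=\frac{-\sum_\pm d_n(y^\pm)^\alpha s_\pm\Phi'(s_\pm)}{W^++W^-}\,p+O(\sqrt E)=p+O(\sqrt E).\]
Locally, $\hat u_n$ is a continuous selection of finitely many such $C^1$ functions. So it is Lipschitz, and almost everywhere its gradient is that of an active one.
\end{proof}

\section{Conclusions}

We showed that Lipschitz learning recovers the gradient of its continuum limit, with standard and with self-tuning weights. For independent samples this happens exactly when the typical degree grows faster than $\log n$. For general point clouds, small errors can accumulate over the $\log(1/h_n)$ scales between the bandwidth and the size of the domain, and a logarithmic condition is needed. The best power of the logarithm in that condition and the optimal rate of convergence remain open.

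\appendix

\section{Graph distances for random data}

Here $X_n$ is a Poisson process of intensity $n\mu$, and $k/\log n$ is large. The first half of the proof uses concentration and isotropy to obtain approximate additivity of distances, following \cite{BCR2}.

We need a standard consequence of Talagrand's convex distance inequality \cite{T}. Let $Z$ be a function of finitely many independent variables $\omega_i$. Suppose that for each $\omega$ there are $c_i\geq0$ with $\sum c_i^2\leq v$ such that $Z(\omega')\leq Z(\omega)+\sum c_i\mathbf 1_{\omega_i'\neq\omega_i}$ for all $\omega'$. Then
\begin{equation}\label{eq:talagrand}
\P(|Z-\operatorname{median}Z|\geq t)\leq4e^{-t^2/(4v)}.
\end{equation}

\begin{proposition}\label{prop:metric}
Fix $z\in K'$ and $Ch\leq\lambda\leq c$. With probability at least $1-2n^{-10}$, there is $a\in[c,C]$ such that
\[\big|T(x,y)-a|x-y|\big|\leq C\lambda\big(\lambda+(h/\lambda)^{1/(4d+8)}\big)\quad\text{for all }x,y\in\X_n\cap B(z,3\lambda).\]
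\end{proposition}

\begin{proof}
Take $z=0$, and put $M=\lambda/h$. Let $B^*=B(0,C_2\lambda)$, with $C_2$ a large constant. This ball contains no label. On the event \eqref{eq:good}, all paths considered below stay in $B(0,C_2\lambda/2)$. We distinguish two cases.

\emph{1. Suppose that $M\geq\log^2n$.} Write $x=(x_1,x')$, and define
\[\Psi(x)=\frac1h\Big(\int_0^{x_1}\frac{\mu(s,x')}{\mu(0)}\,ds,\ x'\Big).\]
On $B^*$, the map $h\Psi-\mathrm{id}$ is $C\lambda$-Lipschitz. The image of $X_n\cap B^*$ is a Poisson process of constant intensity $k\mu(0)$ on $\Psi(B^*)$. Extend it to a homogeneous Poisson process $\Pi$ on $\R^d$.

Give $\Pi$ the degrees $k^{-1}\sum_{y\in\Pi}\Phi(|x-y|)$, truncated to $[f(0)/2,2f(0)]$, and let $\hat\ell$ be the corresponding edge lengths at bandwidth $1$. For $x,y\in\R^d$, let $\hat T(x,y)$ be the least cost of a sequence of points from $x$ to $y$ with steps of Euclidean length at most $2$. A step costs $\min\{A,\hat\ell\}$ if it is an edge of $\Pi$, and it costs $A$ otherwise. Here $A$ is a large constant, chosen before $C_2$. Each step costs between $c$ and $A$. So $c|x-y|\leq\hat T(x,y)\leq A(|x-y|+1)$, and $\hat T(x,y)$ depends only on the points of $\Pi$ in a fixed bounded set. The law of $\hat T$ is invariant under isometries.

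On the event \eqref{eq:good} we have
\begin{equation}\label{eq:couple}
T(x,y)=(1+O(\lambda))\,h\,\hat T(\Psi x,\Psi y)\quad\text{for }x,y\in\X_n\cap B(0,3\lambda).
\end{equation}
Indeed, a run of $j$ steps of cost $A$ between two points of $\Pi$ can be replaced by edges of total cost $Cj<Aj$. So optimal sequences use only edges with $\hat\ell<A$. On these edges $\Phi\geq c$, and by \eqref{eq:rough} the same holds on the edges of shortest paths for $T$. The map $\Psi$ changes kernel values and degrees by $O(\lambda)$, and the truncation is inactive. This gives \eqref{eq:couple}.

We apply \eqref{eq:talagrand} to $\hat T(x,y)$, with the restrictions of $\Pi$ to unit cubes as variables. An optimal sequence has at most $C(|x-y|+1)$ steps. At most $C$ of them have an endpoint within distance $2$ of a given cube, since otherwise there would be a shortcut. Changing $\Pi$ in a set of cubes affects only such steps, and raises the cost of each by at most $A$. So \eqref{eq:talagrand} holds with $v=C(|x-y|+1)$.

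Let $m(t)$ be the smallest median of $\hat T(0,te_1)$, and note that $|m(t)-m(t')|\leq A(|t-t'|+1)$. A union bound over a unit net shows that, with probability at least $1-n^{-10}$,
\begin{equation}\label{eq:conc}
|\hat T(x,y)-m(|x-y|)|\leq\Delta:=C\sqrt{M\log n}\quad\text{for all }x,y\in B(0,20M).
\end{equation}

Let $s,t\geq0$ with $s+t\leq8M$, and put $w=(s+t)e_1$. The triangle inequality and \eqref{eq:conc} give $m(s+t)\leq m(s)+m(t)+3\Delta$. On an optimal sequence from $0$ to $w$, let $x$ be the first point with $|x|\geq s$, and let $y$ be the last point with $|y-w|\geq t-2$. Then $|x|\leq s+2$, $|y-w|\leq t$, and $y$ does not precede $x$. So $\hat T(0,w)\geq\hat T(0,x)+\hat T(y,w)$, and we conclude that
\[|m(s+t)-m(s)-m(t)|\leq C\Delta.\]

Put $a=m(8M)/(8M)$, $\varphi(t)=m(t)-at$ and $\varphi^*=\sup_{[0,8M]}|\varphi|$. For $t\leq4M$ we have $2|\varphi(t)|\leq\varphi^*+C\Delta$. For $t\geq4M$ we have $|\varphi(t)|\leq|\varphi(8M-t)|+C\Delta$. Hence $\varphi^*\leq C\Delta\leq CM^{3/4}$. With \eqref{eq:couple} and \eqref{eq:conc}, this proves the claim.

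\emph{2. Suppose that $M\leq\log^2n$.} Then $M\leq k^2$. Let $\delta=M^{-1/(4d+8)}$, and cover $B^*$ by at most $Ck^{4d}$ disjoint cubes of side $\delta h$. Call a cube \emph{bad} if its number of points differs from the mean by more than $\delta$ times the mean. By the Chernoff bound, this has probability at most $2\exp(-ck\delta^{d+2})=2\exp(-ckM^{-1/4})$. Since $kM^{-1/4}\geq\sqrt k$, the probability that at least $\sqrt M$ cubes are bad is at most
\[\big(Ck^{4d}e^{-ckM^{-1/4}}\big)^{\sqrt M}\leq e^{-ck/2}\leq n^{-10}.\]

Suppose that fewer cubes are bad and that \eqref{eq:good} holds. At distance at least $Ch$ from the bad cubes, every point is within $C\delta h$ of a vertex, and $|d_n-f(0)|\leq C(\delta+\lambda)$. Edges in this region satisfy $\ell(x,y)\geq(1-C(\delta+\lambda))|x-y|/F(0)$. By \eqref{eq:rough}, a shortest path has at most $C$ edges near each bad cube. This bounds $T$ from below.

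For the upper bound, follow the segment from $x$ to $y$ in steps of length $s_0h$, moving each point to a nearest vertex. A step away from the bad cubes costs at most $(1+C(\delta+\lambda))s_0h/F(0)$. The remaining steps, including the last one, number at most $C\sqrt M$, and each costs at most $Ch$. Altogether,
\[\Big|T(x,y)-\frac{|x-y|}{F(0)}\Big|\leq C\lambda(\delta+\lambda)+Ch\sqrt M\leq C\lambda(\delta+\lambda).\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS10} S.~N. Armstrong and C.~K. Smart, \emph{An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions}, Calc. Var. Partial Differential Equations 37 (2010).

\bibitem{AS16} S.~N. Armstrong and C.~K. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).

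\bibitem{BCR1} L. Bungert, J. Calder and T. Roith, \emph{Uniform convergence rates for Lipschitz learning on graphs}, IMA J. Numer. Anal. 43 (2023). arXiv:2111.12370.

\bibitem{BCR2} L. Bungert, J. Calder and T. Roith, \emph{Ratio convergence rates for Euclidean first-passage percolation: applications to the graph infinity Laplacian}, Ann. Appl. Probab. 34 (2024). arXiv:2210.09023.

\bibitem{C} J. Calder, \emph{Consistency of Lipschitz learning with infinite unlabeled data and finite labeled data}, SIAM J. Math. Data Sci. 1 (2019). arXiv:1710.10364.

\bibitem{CGL} J. Calder, N. Garc\'ia Trillos and M. Lewicka, \emph{Lipschitz regularity of graph Laplacians on random data clouds}, SIAM J. Math. Anal. 54 (2022). arXiv:2007.06679.

\bibitem{CEG} M.~G. Crandall, L.~C. Evans and R.~F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations 13 (2001).

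\bibitem{ES} L.~C. Evans and O. Savin, \emph{$C^{1,\alpha}$ regularity for infinity harmonic functions in two dimensions}, Calc. Var. Partial Differential Equations 32 (2008).

\bibitem{J} R. Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Rational Mech. Anal. 123 (1993).

\bibitem{KRSS} R. Kyng, A. Rao, S. Sachdeva and D.~A. Spielman, \emph{Algorithms for Lipschitz learning on graphs}, Conference on Learning Theory, 2015.

\bibitem{LG} E. Le Gruyer, \emph{On absolutely minimizing Lipschitz extensions and PDE $\Delta_\infty(u)=0$}, NoDEA 14 (2007).

\bibitem{OAI} OpenAI, \emph{Uniform interior $C^{1,\alpha}$ estimates for infinity-harmonic functions}, preprint, October 2026, github.com/openai/math.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield and D.~B. Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. 22 (2009).

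\bibitem{RB} T. Roith and L. Bungert, \emph{Continuum limit of Lipschitz learning on graphs}, Found. Comput. Math. 23 (2023). arXiv:2012.03772.

\bibitem{T} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. 81 (1995).

\end{thebibliography}
\end{document}
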